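\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Sing}{Sing}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{claimproof}{\par\noindent\textit{Proof.}}{\hfill$\blacksquare$\par\medskip}
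\numberwithin{equation}{section}

\title[Fano threefolds that are not log liftable]{Log liftability of klt Fano threefolds fails in all positive characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In each positive characteristic we give two klt Fano threefolds, one globally $F$-regular and one not $F$-split, such that no log resolution lifts to characteristic zero together with its exceptional divisor.
\end{abstract}

\subjclass[2020]{14J45, 14G17, 13A35}
\keywords{log liftability, Fano threefold, $F$-splitting}
\maketitle

\section{Introduction}
Frobenius splittings and liftings to characteristic zero are the two main sources of vanishing theorems in positive characteristic.
For a singular variety, the lifting that is needed is that of a log resolution.
Let $X$ be a normal projective variety over an algebraically closed field $k$ of characteristic $p>0$.
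We call $X$ \emph{log liftable} if there is a log resolution $Y\to X$, with exceptional divisor $E=\sum E_i$, such that $Y$ and all the $E_i$ lift over some complete discrete valuation ring of characteristic zero with residue field $k$.
Arbitrary ramification is allowed, so this is weaker than log liftability over $W(k)$.

For surfaces, log liftability is closely tied to $F$-splitting and to the positivity of $-K_X$.
Cascini, Tanaka and Witaszek \cite{CTW17} proved that a klt del Pezzo surface in large characteristic is globally $F$-regular or log liftable, and they deduced Kawamata--Viehweg vanishing from this alternative.
It is now known that klt del Pezzo surfaces are log liftable for $p>5$ (\cite{Lac24}, \cite{ABL22}).
Bernasconi, Brivio, Kawakami and Witaszek \cite{BBKW24} proved that every globally $F$-split normal projective surface is log liftable, with no restriction on $p$.

Much less is known for threefolds.
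Globally $F$-split varieties lift modulo $p^2$ \cite{Zda18}, and Jiang \cite{Jia26} has recently obtained Kawamata--Viehweg vanishing on threefolds of Fano type in large characteristic.
This leads to the question whether klt Fano threefolds in large characteristic, or globally $F$-split threefolds, are log liftable.

We show that both answers are negative, and that the alternative of \cite{CTW17} also fails in dimension three.

\begin{theoremA}[Theorem~\ref{main}]\label{intro}
Over any algebraically closed field of characteristic $p>0$, there are $\Q$-factorial klt Fano threefolds of Picard number one, with isolated singularities, of each of the following kinds:
\begin{enumerate}
\item globally $F$-regular and not log liftable;
\item neither globally $F$-split nor log liftable.
\end{enumerate}
\end{theoremA}

\noindent
We know of no earlier klt Fano threefolds that fail to be log liftable in arbitrarily large characteristic.
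Non-liftable smooth blowups of projective spaces are well known (\cite{LS14}, \cite{AZ17}).
They show that in dimension three liftability depends on the resolution, so Theorem~\ref{intro} requires an argument that applies to all log resolutions at once.

Our threefolds have equations $uv=f$ and $e+t^n=0$.
Here $f$ defines one of the rational plane curves with which Cheng and van Dobben de Bruyn \cite{CvDdB22} disproved bounded negativity for rational surfaces in characteristic $p$.
The form $e$ defines a supersingular cubic, and the use of $e+t^n$ to destroy $F$-splitting is taken from \cite{CTW18}.
The new step is that the cohomology of $Y\setminus E$ forces any lifting of $(Y,E)$ to induce an equisingular lifting of the curve $f=0$.
Miyaoka's inequality rules this out.

\begin{example}[Proposition~\ref{curve}, Theorem~\ref{main}]
Let $p=2$, and let $f(x,y,z)$ be the equation of the plane curve parametrized by $s\mapsto(s^{51}:(s+1)^{51}:1)$.
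Then
\[
\{uv=f(x,y,z)\}\subset\P(1,1,1,4,47)
\]
is a globally $F$-regular Fano threefold with at most $27$ singular points, and it is not log liftable.
\end{example}

\begin{remark}
The threefolds in Theorem~\ref{intro} are weighted complete intersections, so they themselves lift to $W(k)$.
They do not contradict the conjecture that globally $F$-split normal projective varieties lift \cite[Conjecture~1.2]{BBKW24}.
What fails is the stronger form in which that conjecture was proved for surfaces.
We make no claim about liftings of log resolutions modulo $p^2$.
\end{remark}

\section{Construction}

\begin{notation}
Throughout, $k$ is algebraically closed of characteristic $p>0$, and $\Lambda$ is a complete discrete valuation ring of characteristic zero with residue field $k$.
We freely replace $\Lambda$ by a finite extension.
Geometric generic fibres over $\Lambda$ are marked with a prime.

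A log resolution is a proper birational morphism from a smooth variety whose exceptional locus is a simple normal crossing divisor.
It need not be projective, nor an isomorphism over the smooth locus.
A lifting of $(Y,\sum E_i)$ is a smooth proper lifting $\mathcal Y$ of $Y$ together with flat liftings $\mathcal E_i\subset\mathcal Y$ of the $E_i$.
All intersections of the $\mathcal E_i$ are then smooth over $\Lambda$.

Cohomology without a coefficient sheaf is $\Q_\ell$-cohomology for a prime $\ell\neq p$.
If $C$ is an integral projective curve of geometric genus $g(C)$, with $r_P$ branches at a point $P$, then
\[
b_1(C)=2g(C)+\sum_{P\in C}(r_P-1).
\]
\end{notation}

\begin{proposition}\label{curve}
Let $q$ be a power of $p$, and write $q-1=md$ with positive integers $m,d$ such that $(m-3)d\geq 4m^2$.
Let $C\subset\P^2_k$ be the image of the line $\alpha+\beta+\gamma=0$ under
\[
\nu(\alpha:\beta:\gamma):=(\alpha^d:\beta^d:\gamma^d).
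\]
\begin{enumerate}
\item The curve $C$ is rational of degree $d$.
\item If $\mathcal C\subset\P^2_\Lambda$ is a flat lifting of $C$ and $g(C')=0$, then $b_1(C')>b_1(C)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first recall the singularities of $C$ (cf.\ \cite{CvDdB22}).
As $p\nmid d$, the map $\nu$ is unramified on the line.
Suppose that $(\alpha:\beta:\gamma)$ has the same image as another point of the line.
Then $\alpha\beta\gamma\neq0$, and the other point is $(\zeta_1\alpha:\zeta_2\beta:\gamma)$ for unique $d$-th roots of unity $\zeta_1,\zeta_2$.
Solving the two linear equations gives
\[
(\alpha:\beta:\gamma)=(1-\zeta_2:\zeta_1-1:\zeta_2-\zeta_1).
\]
Thus ordered pairs of distinct points with the same image correspond to the $(d-1)(d-2)$ choices of $(\zeta_1,\zeta_2)$ with $1,\zeta_1,\zeta_2$ distinct, and all these points are defined over $\F_q$.
In particular $\nu$ is birational onto $C$, which proves (1).

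Let $\Sigma\subset C$ be the image of the $q-2$ points of the line that are defined over $\F_q$ and satisfy $\alpha\beta\gamma\neq0$.
The points of $\Sigma$ have $m$-th roots of unity as coordinates.
Hence $\Sing C\subset\Sigma$ and
\begin{equation}\label{count}
|\Sigma|\leq m^2,\qquad \sum_{P\in\Sigma}r_P=q-2,\qquad
\sum_{P\in\Sigma}r_P(r_P-1)=(d-1)(d-2).
\end{equation}
All branches of $C$ are smooth.
By the genus formula and the last equality, any two branches at the same point are transverse.

To prove (2), suppose that $g(C')=0$ and $b_1(C')\leq b_1(C)$.

\begin{claim}\label{equising}
The singularities of $C'$ are ordinary multiple points, and specialization is a bijection $\Sing C'\to\Sing C$ preserving the number of branches.
\end{claim}

\begin{claimproof}
The generic point of $C$ defines a valuation on the function field of $C'$ with residue field $k(C)$.
That function field is rational over an algebraically closed field and the residue extension is transcendental, so this is the Gauss valuation for a suitable coordinate.
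In this coordinate, write the normalization of $C'$ as three binary forms of degree $d$ over $\Lambda$, not all zero modulo the maximal ideal.
Their reductions parametrize $C$ birationally, and have no common factor because $\deg C=d$.
We obtain a morphism $\widetilde\nu\colon\P^1_\Lambda\to\P^2_\Lambda$ that normalizes both $C$ and $C'$.
It is unramified, since its reduction is.

Let $\Pi$ be the complement of the diagonal in $\P^1_\Lambda\times_{\P^2_\Lambda}\P^1_\Lambda$.
The diagonal is open, so $\Pi$ is proper over $\Lambda$.
It is locally cut out by two equations in $\P^1_\Lambda\times_\Lambda\P^1_\Lambda$, and its special fibre is finite and reduced by transversality.
Therefore $\Pi$ is finite \'etale over $\Lambda$.
It follows that $C'$ has only ordinary multiple points, and that each pair of distinct branches at a point of $C$ lifts to exactly one such pair on $C'$.

Fix $P\in\Sing C$, and let $I$ be its set of branches.
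Each $Q\in\Sing C'$ specializing to $P$ determines a subset $I_Q\subset I$ with $r_Q$ elements, and any two distinct elements of $I$ lie in $I_Q$ for exactly one $Q$.
For $i\in I$, the sets $I_Q\setminus\{i\}$ with $i\in I_Q$ thus partition $I\setminus\{i\}$.
Consequently
\[
\sum_Q(r_Q-1)\geq r_P-1,
\]
and equality forces every $I_Q$ to contain every $i$.
In that case there is only one $Q$, and $r_Q=r_P$.
Since $b_1(C')\leq b_1(C)$, equality holds for every $P$.
\end{claimproof}

Put $N:=|\Sigma|$.
Let $S$ be the blowup of the plane at the singular points of $C'$ and at $N-|\Sing C|$ smooth points of $C'$.
By Claim~\ref{equising} and \eqref{count}, the strict transform $\Gamma$ of $C'$ is a smooth rational curve with
\begin{equation}\label{negative}
-\Gamma^2=\sum_{P\in\Sigma}r_P^2-d^2=q-3d=(m-3)d+1>4N.
\end{equation}
Riemann--Roch gives $\chi(S,2K_S+2\Gamma)=4-N-\Gamma^2>0$.
Moreover $H^2(S,2K_S+2\Gamma)=0$, because $-K_S-2\Gamma$ has negative degree on a general line.
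Hence $\kappa(K_S+\Gamma)\geq0$.
In characteristic zero this implies the logarithmic Miyaoka inequality $(K_S+\Gamma)^2\leq3\chi_{\mathrm{top}}(S\setminus\Gamma)$ \cite[Theorem~1.1]{Miy84}, which here reads
\[
5-N-\Gamma^2\leq3(N+1).
\]
This contradicts \eqref{negative}.
\end{proof}

\begin{notation}\label{threefold}
Let $K$ be an algebraically closed field of any characteristic, and let $n\geq1$ be prime to $3$ and invertible in $K$.
Let $B=\{e=0\}$ be a smooth cubic and $C=\{f=0\}$ an integral curve of degree $d\geq9$ in $\P^2_K$, meeting transversally at smooth points.
Set
\[
A:=K[x,y,z,t]/(e+t^n),\qquad R:=A[u,v]/(uv-f),\qquad X_n(e,f):=\Proj R,
\]
where $x,y,z$ have degree $n$ and
\[
\deg t=3,\qquad \deg u=a:=3n+1,\qquad \deg v=b:=dn-a.
\]
Then $3n<a<b$, and $a,b$ are prime to $n$.
The Veronese subring $A^{(n)}$ is $K[x,y,z]$, so $\Proj A=\P^2$.
We write $P_u$ and $P_v$ for the points of $X:=X_n(e,f)$ at which only $u$, respectively only $v$, is nonzero.
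We identify $C$ with $\{u=v=0\}\subset X$, and put
\[
X^\circ:=X\setminus\bigl(\{P_u,P_v\}\cup\Sing C\cup(B\cap C)\bigr).
\]
\end{notation}

\begin{proposition}\label{properties}
Let $K=k$ and $X=X_n(e,f)$.
\begin{enumerate}
\item The variety $X$ is a normal rational threefold, $X^\circ$ is smooth, $\Cl(X)$ is generated by $\cO(1)$, and $\omega_X\simeq\cO(-3)$.
For all $j$, the sheaf $\cO(j)$ is invertible on $X^\circ$, and
\[
H^0(X^\circ,\cO(j))=R_j,\qquad H^1(X^\circ,\cO(j))=H^1(X,\cO(j))=0.
\]
\item If $n=1$, then $X$ is globally $F$-regular.
\item If $n\geq p$ and $B$ is supersingular, then $X$ is not globally $F$-split.
\item The variety $X$ is klt.
For every resolution $\mu\colon Y\to X$ we have $R^1\mu_*\cO_Y=0$ and $H^1(Y,\cO_Y)=H^2(Y,\cO_Y)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The ring $R$ is a four-dimensional complete intersection.
The part of $\Spec R$ over $X^\circ$ is smooth by the Jacobian criterion.
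At each of its points the degrees of the nonzero coordinates are coprime, so it is a $\G_m$-torsor over $X^\circ$.
Its complement has codimension three.
This gives normality, the smoothness of $X^\circ$, and the assertions on $\cO(j)$.
Also $\omega_R\simeq R(-3)$.

Next, $\Spec A[1/t]$ is a $\G_m$-torsor over $\P^2\setminus B$.
Its class group is generated by the preimage of a line, which is principal.
Since $t$ is prime in $A$, Nagata's criterion shows that $A$ is factorial.
The same torsor shows that $f$ is prime in $A$.
Thus $u$ is prime in $R$, and $R[1/u]=A[u^{\pm1}]$, so $R$ is factorial and $\cO(1)$ generates $\Cl(X)$.
The open set $\{tu\neq0\}\subset X$ is a $\G_m$-torsor over $\P^2\setminus B$, so $X$ is rational.

(2) Here $R=k[x,y,z,u,v]/(uv-f)$, and $R[1/f]$ is regular.
Write $\m$ for the ideal generated by the variables.
The coefficient of $(uv)^{p^s-1}$ in $f\cdot(uv-f)^{p^s-1}$ is $f$, so this product is not in $\m^{[p^s]}$ when $p^s>d$.
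By Glassbrenner's criterion \cite{Gla96}, $R$ is strongly $F$-regular.
So are its Veronese subrings, and hence $X$ is globally $F$-regular \cite[Proposition~5.3]{SS10}.

(3) Supersingularity means $e^{p-1}\in(x^p,y^p,z^p)$.
As $n\geq p$, we get
\[
\bigl((e+t^n)(uv-f)\bigr)^{p-1}\in(x^p,y^p,z^p,t^p).
\]
By Fedder's criterion \cite{Fed83}, $R$ is not $F$-split.
A splitting of $X$ would induce one of $R=\bigoplus_jH^0(X^\circ,\cO(j))$.

(4) We use the theorem of Chatzistamatiou and R\"ulling \cite{CR11}: smooth $k$-varieties that are properly birational over a base have isomorphic higher direct images of $\cO$ on that base.
Since $Y$ is rational, it gives $H^i(Y,\cO_Y)=0$ for $i>0$.
Together with resolution of threefolds \cite{CP09} and the rationality of toric singularities, it also reduces the vanishing of $R^1\mu_*\cO_Y$ to the following statement.
Near each point of $X\setminus X^\circ$ there is a proper birational morphism $g\colon V\to X$ such that $V$ is \'etale locally toric and $R^1g_*\cO_V=0$.

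At a point of $B\cap C$, the variety $X$ is \'etale locally a cyclic quotient of order $n$ of $\A^3$, with coordinates $t,u,v$.
It is klt there, and we take $V=X$.

Near a point of $\Sing C$, the variety $X$ is the hypersurface $uv=f$ in $\A^2\times\A^2$.
This model does not depend on $n$, so it is klt by (2) and \cite{HW02}.
Let $V$ be its base change to an embedded resolution of $C\subset\A^2$.
Then $V$ has \'etale local equations $uv=s_1^is_2^j$, and $R^1g_*\cO_V=0$ by flat base change.

Finally, the neighbourhood $\{u\neq0\}$ of $P_u$ is $\Spec A^{(a)}$.
Choose integers $i,i'$ with $3i+ni'=1$, and put $D:=\frac inB+i'H$ for a line $H$.
Then $\deg D=1/n$ and $A\simeq\bigoplus_{j\geq0}H^0(\P^2,\lfloor jD\rfloor)$.
Take
\[
\pi\colon V:=\Spec_{\P^2}\bigoplus_{j\geq0}\cO(\lfloor jaD\rfloor)\longrightarrow\P^2,
\]
and let $F$ be the zero section, which is contracted to $P_u$.
The pair $(V,F)$ is \'etale locally a simplicial toric pair, and $H^1(V,\cO_V)=0$ because line bundles on $\P^2$ have no $H^1$.
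From
\[
K_V+F\sim_\Q\pi^*\Bigl(K_{\P^2}+\frac{n-1}{n}B\Bigr),\qquad F\sim_\Q-\pi^*(aD)
\]
we see that $F$ has log discrepancy $3/a>0$.
Thus $X$ is klt at $P_u$.
The same argument, with $b$ in place of $a$, applies to $P_v$.
\end{proof}

\begin{proposition}\label{cohomology}
Let $X=X_n(e,f)$ over a field $K$ as in Notation~\ref{threefold}, with $\ell$ invertible in $K$.
Let $\mu\colon Y\to X$ be a resolution with exceptional locus $E$.
Put $U:=Y\setminus E$, and let $c$ be the number of one-dimensional irreducible components of $\mu(E)$.
Then
\[
\dim H^3_c(U)=b_1(C)+\max\{c-1,0\},
\]
and the map $H^3_c(U)\to H^3(Y)$ has rank $2g(C)$.
\end{proposition}

\begin{proof}
A finite subgroup scheme of a torus acting on a variety acts trivially on $H^*_c$, so passing to the quotient does not change $H^*_c$.
Applying this twice gives
\[
H^*_c(\{u\neq0\})=H^*_c(\Spec A^{(a)})\simeq H^*_c(\Spec A)\simeq H^*_c(\Spec A^{(n)})=H^*_c(\A^3).
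\]
The quotient of $\{u=0\}\setminus\{P_v\}$ by the $n$-th roots of unity acting on $v$ is the total space of a line bundle on $C$.
Therefore
\[
H^i(X)\simeq H^i(\{u=0\})\simeq H^{i-2}(C)(-1)\qquad(i=2,3).
\]
In particular, $H^2(X)$ is spanned by an ample class.

The set $Z:=\mu(E)$ has dimension at most one, and $U\simeq X\setminus Z$.
The exact sequence
\[
H^2(X)\to H^2(Z)\to H^3_c(U)\to H^3(X)\to0
\]
proves the first assertion.

For the second we use weights (\cite{Del74}, \cite{Del80}).
Since $H^2(Z)$ has weight two, the weight three quotient of $H^3_c(U)$ is that of $H^1(C)(-1)$, and has dimension $2g(C)$.
In the exact sequence $H^2(E)\to H^3_c(U)\to H^3(Y)$, the first group has weights at most two and the last is pure of weight three.
So the image of $H^3_c(U)$ is its weight three quotient.
\end{proof}

\begin{proposition}\label{descent}
Let $K=k$, and suppose that $X=X_n(e,f)$ is log liftable.
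Then $C$ has a flat lifting $\mathcal C\subset\P^2_\Lambda$, for some $\Lambda$, such that
\[
g(C')=g(C)\quad\text{and}\quad b_1(C')\leq b_1(C).
\]
\end{proposition}

\begin{proof}
Let $\mu\colon Y\to X$ be a log resolution with exceptional divisor $E=\sum E_i$, and let $(\mathcal Y,\sum\mathcal E_i)$ be a lifting over $\Lambda$.
By Proposition~\ref{properties}(4) and Grothendieck's existence theorem,
\begin{equation}\label{pic}
\Pic(\mathcal Y)\xrightarrow{\ \sim\ }\Pic(Y),
\end{equation}
and this remains true after any finite extension of $\Lambda$.
Put $Y^\circ:=\mu^{-1}(X^\circ)$, and extend $\mu^*\cO(1)|_{Y^\circ}$ to a line bundle $L$ on $Y$.
Choose $h>0$ such that $\cO(h)$ is a very ample line bundle on $X$, and put $M:=\mu^*\cO(h)$.
Let $\mathcal L$ and $\mathcal M$ be the liftings of $L$ and $M$.

\begin{claim}\label{equations}
The morphism $\mu$ lifts to a morphism $\widetilde\mu\colon\mathcal Y\to\mathcal X$, where $\mathcal X$ is defined over $\Lambda$ by
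\[
\widetilde e+t^n=0,\qquad uv=\widetilde f
\]
for forms $\widetilde e,\widetilde f\in\Lambda[x,y,z]$ lifting $e,f$.
Its geometric generic fibre $\mu'\colon Y'\to X'$ is birational, and $X'$ is normal.
\end{claim}

\begin{claimproof}
Let $\mathfrak Y^\circ$ be the open formal subscheme of the completion of $\mathcal Y$ with underlying space $Y^\circ$, and set
\[
\widetilde R:=\bigoplus_{j\geq0}H^0(\mathfrak Y^\circ,\mathcal L^j).
\]
Proposition~\ref{properties} gives $H^0(Y^\circ,L^j)=R_j$ and $H^1(Y^\circ,L^j)=0$.
Hence $\widetilde R_j$ is a finite free $\Lambda$-module with reduction $R_j$.
By Nakayama's lemma,
\[
\widetilde R=\Lambda[x,y,z,t,u,v]/(G_1,G_2)
\]
for homogeneous liftings $G_1$ of $e+t^n$ and $G_2$ of $uv-f$.

As $\deg G_1<a<b$ and $n$ is prime to $3$, we have $G_1=\widetilde e(x,y,z)+t^n$ up to a unit.
As $\deg G_2=a+b<2b$, the variable $v$ occurs linearly in $G_2$.
Its coefficient reduces to $u$, so we may take that coefficient as the variable $u$.
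Changing $v$ then absorbs all the other terms divisible by $u$.
What remains has degree $dn$ in $x,y,z,t$, so it is a polynomial in $x,y,z,t^n$.
Reducing modulo $G_1$, we obtain $G_2=uv-\widetilde f(x,y,z)$.
Put $\mathcal X:=\Proj\widetilde R$.

Since $H^1(Y^\circ,\cO)=0$, the isomorphism $M\simeq L^h$ on $Y^\circ$ lifts to $\mathfrak Y^\circ$.
Since $H^1(Y,M^j)=0$, all sections of $M^j$ lift to $\mathcal Y$.
Thus $\mathcal M$ is globally generated, and the restriction maps
\[
H^0(\mathcal Y,\mathcal M^j)\longrightarrow\widetilde R_{jh}
\]
are isomorphisms, because they are so modulo the maximal ideal.
Hence $\mathcal M$ defines a contraction $\widetilde\mu\colon\mathcal Y\to\mathcal X$ lifting $\mu$.
Its geometric generic fibre is a contraction from a smooth threefold onto a threefold, which gives the last assertion.
\end{claimproof}

\begin{claim}\label{exceptional}
The exceptional locus of $\mu'$ is $E'=\sum E'_i$.
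\end{claim}

\begin{claimproof}
Each $E'_i$ is contracted, since $M'^2\cdot E'_i=M^2\cdot E_i=0$.
By Proposition~\ref{properties}(1), the group $\Pic(Y)$ is generated by $L$ and the $E_i$.
Every line bundle on $Y'$ extends to $\mathcal Y$ after a finite extension of $\Lambda$.
So \eqref{pic} shows that $\Pic(Y')$ is generated by $L'$ and the $E'_i$, and that $M'-hL'$ is a combination of the $E'_i$.
It follows that $\Cl(X')$ is generated by $\mu'_*L'$, whose $h$-th multiple is an ample Cartier class.
Thus $X'$ is $\Q$-factorial, and the exceptional locus of $\mu'$ has pure codimension one \cite[VI.1.5]{Kol96}.

Let $F$ be an exceptional prime divisor, and write $F\sim jL'+\sum j_iE'_i$.
Pushing forward gives $j=0$.
A principal divisor that is exceptional over a normal projective variety is zero, so $F$ is one of the $E'_i$.
\end{claimproof}

Let $\mathcal C:=\{\widetilde f=0\}$.
The conditions in Notation~\ref{threefold} pass to the geometric generic fibre, so Proposition~\ref{cohomology} applies to both $\mu$ and $\mu'$.
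By Claim~\ref{exceptional}, the corresponding open sets are $U=Y\setminus E$ and $U'=Y'\setminus E'$.
Smooth and proper base change for $\mathcal Y$ and the intersections of the $\mathcal E_i$ identifies the map $H^3_c(U)\to H^3(Y)$ with $H^3_c(U')\to H^3(Y')$.
Therefore $g(C')=g(C)$ and
\[
b_1(C')+\max\{c'-1,0\}=b_1(C)+\max\{c-1,0\},
\]
where $c$ and $c'$ count the irreducible curves in $\mu(E)$ and $\mu'(E')$.

It remains to see that $c'\geq c$.
The image $\widetilde\mu(\mathcal E_i)$ is integral, proper and flat over $\Lambda$, and its fibres are supported on $\mu(E_i)$ and $\mu'(E'_i)$.
Hence these two sets have the same dimension, and the second determines the first.
Distinct curves among the $\mu(E_i)$ thus come from distinct curves among the $\mu'(E'_i)$.
\end{proof}

\begin{theorem}[Theorem~\ref{intro}]\label{main}
Over any algebraically closed field of characteristic $p>0$, there are $\Q$-factorial klt Fano threefolds of Picard number one, with isolated singularities, of each of the following kinds:
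\begin{enumerate}
\item globally $F$-regular and not log liftable;
\item neither globally $F$-split nor log liftable.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $m:=4$ if $p$ is odd and $m:=5$ if $p=2$.
Choose a power $q\equiv1\pmod m$ of $p$ so large that $d:=(q-1)/m$ satisfies $(m-3)d\geq4m^2$.
In particular $d\geq9$.
Let $C=\{f=0\}$ be the curve of Proposition~\ref{curve}.
Let $B=\{e=0\}$ be a general projective translate of a smooth supersingular cubic.
Since $\mathrm{PGL}_3$ acts transitively on flags, $B$ meets $C$ transversally at smooth points.

Let $n\geq1$ be prime to $3p$.
By Proposition~\ref{properties}, the variety $X_n(e,f)$ is a $\Q$-factorial klt Fano threefold of Picard number one with isolated singularities.
If it were log liftable, Proposition~\ref{descent} would give a lifting of $C$ with $g(C')=0$ and $b_1(C')\leq b_1(C)$.
This is impossible by Proposition~\ref{curve}(2).
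Finally, Proposition~\ref{properties}(2) and (3) show that $n=1$ gives (1), and that any $n>p$ prime to $3p$ gives (2).
\end{proof}

\end{document}
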